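\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C^{\infty}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\title{A short proof of the stable limit theorem for random walks on long range percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join the points $x,y\in\Z^d$ independently with probability asymptotic to $\beta|x-y|^{-s}$, where $d<s<\min(d+2,2d)$. If there is an infinite cluster, then in almost every environment the simple random walk on it scales to an isotropic $(s-d)$-stable process. This is due to Crawford and Sly for $s<d+1$ and to Berger and Tokushige for $s\ge d+1$. We give one short proof for the whole range, based on the change in the Green function when a single edge is opened. It needs no coupling and no heat kernel bound, only uniqueness and transience of the infinite cluster. It also expresses the limit through effective resistances.
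\end{abstract}

\section{Introduction}

\subsection{Background}
In long range percolation, which goes back to Schulman \cite{Sch}, any two points $x,y\in\Z^d$ may be joined by an edge, with a probability that decays like $|x-y|^{-s}$. Berger \cite{Ber} proved that an infinite cluster is transient when $d<s<2d$. Berger and Biskup \cite{BB} conjectured that for small $s$ the walk on it has a stable scaling limit, unlike the walk on a nearest-neighbour cluster. Crawford and Sly obtained heat kernel upper bounds \cite{CS1} and used them to prove the conjecture for $s\in(d,d+1)$ \cite{CS2}. Berger and Tokushige \cite{BT} settled the case $d\ge2$, $s\in[d+1,d+2)$.

Both proofs couple a growing number of walks with independent random variables, and exclude six ways in which the coupling can fail by means of the heat kernel bounds and estimates on finite clusters. The proof in \cite{BT} needs in addition a rate in the law of large numbers for the range of the walk. The argument below uses none of these ingredients.

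\subsection{Notation and definitions}
We write $|x|$ for the Euclidean norm. Throughout,
\[
d\ge1,\qquad \alpha:=s-d,\qquad 0<\alpha<\min(2,d).
\]
Let $P:\Z^d\setminus\{0\}\to[0,1]$ satisfy $P(x)=P(-x)$ and $P(x)|x|^s\to\beta\in(0,\infty)$ as $|x|\to\infty$. Under $\mu$, the edges $e=\{x,y\}$ are open ($\omega_e=1$) independently with probabilities $p_e=P(x-y)$. The symbol $\E$ without a subscript is expectation under $\mu$. We assume that an infinite cluster exists almost surely. It is then unique \cite{AKN,GKN}, and we call it $\cC$. The letters $C,c$ denote positive constants that may change from line to line. For all $r>0$,
\begin{equation}\label{eq:tails}
\sum_{|y|>r}P(y)\le Cr^{-\alpha},\qquad \sum_{|y|\le r}P(y)|y|^2\le Cr^{2-\alpha}.
\end{equation}

Let $\tau_x$ be the shift of the environment by $x$. A field $F$ is \emph{stationary} if $F(x,\omega)=F(0,\tau_x\omega)$, and a kernel $K$ is stationary if $K(x,y,\omega)=K(0,y-x,\tau_x\omega)$. Translation invariance gives the mass transport identity $\E\sum_yK(0,y)=\E\sum_yK(y,0)$ for stationary kernels that are nonnegative or absolutely summable in mean.

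We use it mostly as follows. Let $K\ge0$ be symmetric and stationary with $\E\sum_yK(0,y)<\infty$, and put $\Delta_K\varphi(x)=\sum_yK(x,y)(\varphi(x)-\varphi(y))$. If each of $\varphi_1,\varphi_2$ is $e^{ik\cdot x}$ times a bounded stationary field, with the same $k\in\R^d$, then
\begin{equation}\label{eq:parts}
\E\big[\Delta_K\varphi_1(0)\,\overline{\varphi_2(0)}\big]
=\tfrac12\,\E\sum_yK(0,y)\big(\varphi_1(0)-\varphi_1(y)\big)\overline{\big(\varphi_2(0)-\varphi_2(y)\big)}.
\end{equation}
The choice $K(x,y)=\omega_{\{x,y\}}$ gives the graph Laplacian, denoted by $\Delta$.

\subsection{Quenched and annealed laws of the walk}
Let $(X_j)$ be the discrete time simple random walk on the open edges, started at $0$. Its quenched law is $P^\omega$, with expectation $E^\omega$, and its filtration is $(\cG_j)$. Put
\[
\mu_0=\mu(\,\cdot\mid0\in\cC),\qquad Z=\E[\deg(0);\,0\in\cC],\qquad d\nu_0=Z^{-1}\deg(0)\one_{\{0\in\cC\}}\,d\mu .
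\]
The measures $\mu_0$ and $\nu_0$ are equivalent, and ``almost every $\omega$'' refers to them whenever $X$ is involved. The annealed law is $\PP_{\nu_0}=\int P^\omega d\nu_0$. Under it the walk is stationary and reversible, in the sense that the sequence $(\tau_{X_j}\omega,X_{j+1}-X_j)_j$ is stationary and $(\tau_{X_{n-j}}\omega,X_{n-j}-X_n)_{j\le n}$ has the law of $(\tau_{X_j}\omega,X_j)_{j\le n}$. Since $\cC$ is unique, the chain $(\tau_{X_j}\omega)$ is also ergodic. These facts are standard; see \cite{DFGW,CS2}.

Let
\[
\cR(\omega)=\frac1{\deg(0)}\sum_{j\ge0}P^\omega(X_j=0)
\]
be the effective resistance from $0$ to infinity, with $\cR=\infty$ if the cluster of $0$ is finite. The only other fact about the model that we quote is transience.

\begin{theorem}[{\cite[Section 2]{Ber}}]\label{thm:trans}
Suppose that $\liminf_{|x|\to\infty}P(x)|x|^s>0$ for some $s\in(d,2d)$ and that an infinite cluster exists. Then it is almost surely transient. In particular $\mu(\cR<\infty)>0$.\footnote{In \cite{Ber} it is assumed that $P<1$. If $P(x_0)=1$ for some $x_0$, then $\min(P,1-\varepsilon)$ still percolates for small $\varepsilon$, and Rayleigh monotonicity applies. For $d\ge2$, use the criterion $p_h+p_v>1$ \cite[Section 11.9]{Gri} on the planar lattice spanned by $x_0$ and an independent vector $x_1$ with $P(x_1)>0$. For $d=1$, apply \cite{NS} to $x_0\Z$.}
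\end{theorem}

\subsection{The topology}
The walk may cross a very long edge and come straight back. As observed in \cite{CS2}, such spikes prevent convergence in the Skorohod topology. We therefore regard
\[
X^n(t)=n^{-1/\alpha}X_{\lfloor nt\rfloor},\qquad t\in[0,1],
\]
as a random element of $L^q[0,1]$, whose norm we denote by $\|\cdot\|_q$.

\subsection{Statement of the main result}
Define
\[
\psi(\xi)=\beta\int_{\R^d}\frac{1-\cos(\xi\cdot y)}{|y|^{s}}\,dy,\qquad
\sigma=\frac1Z\iint\frac{\mu(d\omega)\,\mu(d\omega')}{1+\cR(\omega)+\cR(\omega')}.
\]
Then $\psi(\xi)$ is a positive multiple of $|\xi|^\alpha$, and $\sigma>0$ by Theorem \ref{thm:trans}. Let $\Gamma$ be the isotropic $\alpha$-stable process with $Ee^{i\xi\cdot\Gamma(t)}=e^{-t\sigma\psi(\xi)}$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $d<s<\min(d+2,2d)$. For $\mu_0$-almost every $\omega$ and every $q\in[1,\infty)$, the law of $X^n$ under $P^\omega$ converges weakly on $L^q[0,1]$ to the law of $\Gamma$.
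\end{theorem}

The case $d\ge2$, $s\in[d+1,d+2)$ is \cite[Theorem 1.2]{BT}, and the case $s<d+1$ is the stable limit theorem of \cite{CS2}. Annealed convergence follows by integrating over $\omega$.

\subsection{Outline of the proof and structure of the paper}
The formula for $\sigma$ has a simple reading. A current through a long edge meets three resistors in series: the edge itself and the networks around its two ends. We use this to correct the plane wave $e^{i\xi\cdot x/n^{1/\alpha}}$, by a term that is polynomially small in $L^2(\mu)$, so that it nearly solves $n\Delta u=Vu$ for an explicit potential $V$ (Proposition \ref{prop:wave}). This produces an approximate exponential martingale for the walk. The potential is averaged by Birkhoff's theorem along the trajectory, where no rate is required.

Section \ref{sec:max} contains a crude maximal inequality, and Section \ref{sec:green} the Green function estimates. The corrected plane waves are built in Section \ref{sec:wave}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The proof of one estimate, Proposition \ref{prop:overlap}, is postponed to Section \ref{sec:overlap}.

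Several ideas are borrowed. The division into short and long edges, the use of dyadic times, and the picture of a long edge with two independent ends come from \cite{CS2,BT}. Section \ref{sec:max} is the time reversal argument of Kesten \cite{Kes} and Lyons and Zheng \cite{LZ}, which \cite{BT} applies to the short steps. Removing one rank-one term from a resolvent is the method of Marchenko and Pastur \cite{MP}, and bounding variances by gradients of the Green function is familiar from Gloria and Otto \cite{GO}. The corrected wave is a perturbed test function in the sense of \cite{PSV}. Section \ref{sec:overlap} is in the spirit of Nash \cite{Nash}, and the passage from finite-dimensional laws to $L^q$ is in the spirit of \cite{CK}.

\section{Control of the maximal displacement}\label{sec:max}

\begin{lemma}\label{lem:max}
For all $n\ge1$ and $r>0$, we have $\PP_{\nu_0}(\max_{j\le n}|X_j|>r)\le Cnr^{-\alpha}$.
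\end{lemma}

\begin{proof}
Each step equals $y$ with $\PP_{\nu_0}$-probability at most $P(y)/Z$. By \eqref{eq:tails}, the probability that one of the first $n$ steps is longer than $r$ is at most $Cnr^{-\alpha}$, and the truncated steps $\zeta_j=(X_j-X_{j-1})\one_{\{|X_j-X_{j-1}|\le r\}}$ satisfy $\E_{\nu_0}|\zeta_j|^2\le Cr^{2-\alpha}$. Let $D$ be the stationary field with $D(0)=E^\omega\zeta_1$, and put
\[
\zeta_j'=\zeta_j-D(X_{j-1}),\qquad \zeta_j''=-\zeta_j-D(X_j).
\]
Then $(\zeta'_1,\dots,\zeta'_n)$ is a martingale difference sequence, and by reversibility $(\zeta_n'',\dots,\zeta_1'')$ has the same law. Moreover,
\[
2\sum_{j\le m}\zeta_j=\sum_{j\le m}\zeta_j'-\sum_{j\le m}\zeta_j''+D(X_0)-D(X_m).
\]
Apply Doob's inequality to the two sums on the right, and bound $\max_m|D(X_m)|^2$ by $\sum_{m\le n}|D(X_m)|^2$. This gives $\E_{\nu_0}\max_{m\le n}|\sum_{j\le m}\zeta_j|^2\le Cnr^{2-\alpha}$. Chebyshev's inequality finishes the proof.
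\end{proof}

\section{Some estimates on the Green function}\label{sec:green}

From now on $n$ is a large integer. Dependence on $n$ is usually not displayed.

\subsection{Definitions and basic properties}
Let $Y$ be the continuous time walk that crosses each adjacent open edge at rate one. Its generator is $-\Delta$, and its jump chain is the simple random walk. Almost surely $Y$ does not explode: on $\cC$ the ergodic theorem gives $\sum_j1/\deg(X_j)=\infty$, and on finite clusters the claim is trivial. Put
\[
G(x,y)=G_x(y)=\int_0^\infty e^{-t/n}\,\mathrm{Prob}(Y_t=y\mid Y_0=x)\,dt,\qquad R_x=G(x,x).
\]
For an edge $e=\{x,y\}$ with a fixed orientation, write $\nabla_e\varphi=\varphi(x)-\varphi(y)$. We recall three standard properties.
\begin{itemize}
\item[(G1)] $G$ is symmetric and $\sum_yG(x,y)=n$. For bounded $F$, the function $GF$ is the only bounded solution of $(n^{-1}+\Delta)u=F$.
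\item[(G2)] $G(z,x)\le R_x$ and $G(z,x)G(x,y)\le R_x\,G(z,y)$.
\item[(G3)] $\sum_e\omega_e(\nabla_eG_x)^2\le R_x$.
\end{itemize}
Uniqueness in (G1) is equivalent to non-explosion \cite[Section 2.7]{Nor}. Property (G2) is the strong Markov property at the hitting time of $x$. For (G3), sum by parts for the walk killed outside a finite box and use Fatou's lemma.

We shall work with
\[
\kappa_x=\frac1{1+R_x},\qquad g_x=\kappa_xG_x,\qquad w(x,y)=\frac1{1+R_x+R_y-2G(x,y)}.
\]
By (G2) and (G3),
\begin{equation}\label{eq:g}
0\le g_x(z)\le\min\{1,G(x,z)\},\qquad \sum_e\omega_e(\nabla_eg_x)^2\le1,\qquad \kappa_x\kappa_y\le w(x,y)\le1.
\end{equation}
As $n\to\infty$, $R_0$ increases to $\cR$. Hence Theorem \ref{thm:trans} gives
\begin{equation}\label{eq:kappa}
\E\kappa_0^2\ge \E(1+\cR)^{-2}>0.
\end{equation}

\subsection{Opening one edge}
Given an edge $e$, the superscripts $+$ and $-$ mean that a quantity is evaluated with $e$ declared open or closed, respectively. We do this only when $0<p_e<1$, so almost sure properties are preserved. For $H\ge0$,
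\begin{equation}\label{eq:pm}
p_e\,\E H^+=\E[\omega_eH],\qquad (1-p_e)\,\E H^-\le\E H.
\end{equation}
We also use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $H$ is bounded and $\mathcal F$ is generated by the edges outside a set $\mathcal A$, it says that
\begin{equation}\label{eq:ES}
\E\big|H-\E[H\mid\mathcal F]\big|^2\le\sum_{e\in\mathcal A}p_e(1-p_e)\,\E|H^+-H^-|^2 .
\end{equation}
The case of infinite $\mathcal A$ follows from the finite one by martingale convergence.

\begin{lemma}\label{lem:edge}
Let $e=\{x,y\}$, let $F$ be a bounded function, and put $u^\pm=G^\pm F$. Then
\begin{itemize}
\item[(i)] $\nabla_eu^+=w^-(x,y)\,\nabla_eu^-$;
\item[(ii)] $|u^+(0)-u^-(0)|\le|\nabla_eu^-|\max\{g_x^-(0),g_y^-(0)\}$;
\item[(iii)] $\kappa_z^+-\kappa_z^-=\nabla_eg_z^+\,\nabla_eg_z^-\ge0$ for every $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(n^{-1}+\Delta^-)u^+=F-(\nabla_eu^+)(\one_x-\one_y)$. By (G1),
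\begin{equation}\label{eq:rankone}
u^+=u^--(\nabla_eu^+)\,(G_x^--G_y^-).
\end{equation}
Applying $\nabla_e$ gives (i). Taking $F=\one_z$ and evaluating at $z$ gives $R_z^--R_z^+=\nabla_eG_z^+\nabla_eG_z^-$, which is nonnegative by (i). Multiplication by $\kappa_z^+\kappa_z^-$ yields (iii).

For (ii), work in $\omega^-$, drop the superscript, and assume by symmetry that $G(0,x)\ge G(0,y)$. Put $a=R_x-G(x,y)$. By (G2), we have $0\le a\le R_x$, $w(x,y)\le1/(1+a)$ and $G(0,x)-G(0,y)\le G(0,x)\,a/R_x$. Therefore
\[
w(x,y)\big(G(0,x)-G(0,y)\big)\le\frac{G(0,x)}{R_x}\,\frac a{1+a}\le\frac{G(0,x)}{1+R_x}=g_x(0).
\]
Now (ii) follows from \eqref{eq:rankone} and (i).
\end{proof}

\subsection{Spatial averages and overlaps}
Averages of the resistances over many more than $n$ sites are nearly deterministic.

\begin{lemma}\label{lem:avg}
If $\Phi:(0,1]\to\R$ is $1$-Lipschitz and $(a_z)$ is a deterministic summable family of complex numbers, then
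\[
\E\Big|\sum_za_z\big(\Phi(\kappa_z)-\E\Phi(\kappa_0)\big)\Big|^2\le2n\sum_z|a_z|^2.
\]
\end{lemma}

\begin{proof}
Let $H=\sum_za_z\Phi(\kappa_z)$ and $e=\{x,y\}$. By \eqref{eq:g} and (G1),
\[
\sum_z(\nabla_eg_z^-)^2\le\sum_z\big(G^-(z,x)+G^-(z,y)\big)=2n.
\]
So Lemma \ref{lem:edge}(iii) and Cauchy--Schwarz give $|H^+-H^-|^2\le2n\sum_z|a_z|^2(\nabla_eg_z^+)^2$. By \eqref{eq:ES} and \eqref{eq:pm}, the variance of $H$ is at most $2n\sum_z|a_z|^2\,\E\sum_e\omega_e(\nabla_eg_z)^2$. The last expectation is at most $1$ by \eqref{eq:g}.
\end{proof}

Up to the factor $R_x/(1+R_x)$, the number $g_x(0)$ is the probability that $Y$ goes from $0$ to $x$ before an exponential time of mean $n$. The next estimate thus says, roughly, that two independent walks share polynomially fewer than $n$ sites. It is proved in Section \ref{sec:overlap}.

\begin{proposition}\label{prop:overlap}
With $\gamma=(d-\alpha)/(3s)>0$, we have $\E\sum_xg_x(0)^2\le Cn^{1-\gamma}$.
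\end{proposition}

\section{Corrected plane waves}\label{sec:wave}

Fix $\eta>0$ so small that $3\alpha\eta<\gamma$ and $(4\alpha+d)\eta<d/\alpha-1$, and put
\[
N=n^{1/\alpha},\qquad \rho=Nn^{-\eta},\qquad \theta=n\rho^{-d}.
\]
Then $n\rho^{-\alpha}=n^{\alpha\eta}$, and the second condition on $\eta$ says that $n^{\alpha\eta}\theta^{1/4}\le n^{-c}$. Edges of length at most $\rho$ are \emph{short}, and the others are \emph{long}. Let $\cS=\cS_n$ be the $\sigma$-field generated by the short edges. A hat denotes the result of integrating out the long edges, so $\hat H=\E[H\mid\cS]$.

For $\xi\in\R^d$ define
\[
f(x)=e^{i\xi\cdot x/N},\qquad \psi_n(\xi)=n\sum_{|y|>\rho}P(y)\big(1-f(y)\big).
\]
Since $P$ is symmetric, $f$ may be replaced by its real part in this sum. By \eqref{eq:tails} and a Riemann sum approximation,
\begin{equation}\label{eq:psi}
0\le\psi_n(\xi)\le C|\xi|^\alpha,\qquad \psi_n(\xi)\to\psi(\xi).
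\end{equation}
Next define
\[
W(x)=\int\frac{\mu(d\omega')}{1+R_x(\omega)+R_0(\omega')},\qquad V=\psi_n(\xi)\,\hat W,\qquad u=n^{-1}G\big((1+V)f\big).
\]
The field $V$ is stationary, takes values in $[0,\psi_n(\xi)]$, and does not depend on the long edges. The field $u/f$ is stationary, and by (G1)
\begin{equation}\label{eq:u}
u+n\Delta u=(1+V)f,\qquad |u|\le1+\psi_n(\xi).
\end{equation}

\begin{proposition}\label{prop:wave}
There is $c>0$ such that, for every $M<\infty$,
\[
\sup_{|\xi|\le M}\E|u(0)-1|^2\le C_M\,n^{-c}.
\]
\end{proposition}

\begin{proof}
Multiplicative constants may depend on $M$. Split $\Delta=\Delta^{\rm sh}+\Delta^{\rm lo}$ according to the short and long edges. We shall compare $\Delta^{\rm lo}$ with
\[
\Lambda\varphi(x)=\sum_{y:|y-x|>\rho}P(y-x)\,w(x,y)\big(\varphi(x)-\varphi(y)\big).
\]

\emph{Step 1: $u$ hardly depends on the long edges.}
The source $(1+V)f$ does not depend on them, so Lemma \ref{lem:edge} applies to $u$ for every long edge. By \eqref{eq:ES}, Lemma \ref{lem:edge}(ii), \eqref{eq:pm} and Proposition \ref{prop:overlap},
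\begin{equation}\label{eq:step1}
\E|u(0)-\hat u(0)|^2\le C\sum_{|x-y|>\rho}P(x-y)\,\E g_x(0)^2\le Cn^{\alpha\eta-\gamma}.
\end{equation}
Since $|u-\hat u|$ is stationary and $w\le1$, it follows that
\begin{equation}\label{eq:step1b}
n\,\E|\Lambda(u-\hat u)(0)|\le Cn^{\alpha\eta}\,n^{(\alpha\eta-\gamma)/2}\le Cn^{-c}.
\end{equation}

\emph{Step 2: replacing $\Delta^{\rm lo}$ by $\Lambda$.}
For a long edge $e=\{0,y\}$, Lemma \ref{lem:edge}(i) gives
\[
\E\big[\omega_e\big(u(0)-u(y)\big)\bigm|\cS\big]=P(y)\,\E\big[w^-(0,y)\big(u^-(0)-u^-(y)\big)\bigm|\cS\big].
\]
Dropping the superscripts changes the bounded integrand on the right only on $\{\omega_e=1\}$, an event of conditional probability $P(y)$. Summing over $y$, we get
\begin{equation}\label{eq:step2}
n\,\big|\E[\Delta^{\rm lo}u(0)-\Lambda u(0)\mid\cS]\big|\le Cn\sum_{|y|>\rho}P(y)^2\le Cn^{\alpha\eta}\theta\le Cn^{-c}.
\end{equation}

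\emph{Step 3: the action of $\Lambda$ on $f$.}
We claim that
\begin{equation}\label{eq:step3}
\E\big|n\Lambda f(0)-\psi_n(\xi)W(0)\big|\le Cn^{\alpha\eta}\theta^{1/4}\le Cn^{-c}.
\end{equation}
Put $a_y=nP(y)(1-f(y))\one_{\{|y|>\rho\}}$. Then $n\Lambda f(0)=\sum_ya_yw(0,y)$, and
\[
\sum_ya_y=\psi_n(\xi),\qquad \sum_y|a_y|\le Cn^{\alpha\eta},\qquad n\sup_y|a_y|\le Cn^{\alpha\eta}\theta.
\]
On $(0,1]^2$ let $\Phi(t,t')=(1/t+1/t'-1)^{-1}$. Its partial derivatives $\Phi^2/t^2$ and $\Phi^2/t'^2$ lie in $[0,1]$. We have $\Phi(\kappa_0,\kappa_y)=1/(1+R_0+R_y)$, so $|w(0,y)-\Phi(\kappa_0,\kappa_y)|\le2G(0,y)$. Since $\sum_yG(0,y)=n$,
\[
\big|n\Lambda f(0)-\psi_n(\xi)W(0)\big|\le|S(\kappa_0)|+Cn^{\alpha\eta}\theta,
\]
where
\[
S(t)=\sum_ya_y\big(\Phi(t,\kappa_y)-\E\Phi(t,\kappa_0)\big).
\]
For each deterministic $t$, Lemma \ref{lem:avg} gives $\E|S(t)|\le Cn^{\alpha\eta}\theta^{1/2}$. Also, $S$ is Lipschitz with constant $Cn^{\alpha\eta}$. Evaluating $S$ at $\lceil\theta^{-1/4}\rceil$ equally spaced points, we obtain $\E\sup_t|S(t)|\le Cn^{\alpha\eta}\theta^{1/4}$. This proves \eqref{eq:step3}.

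\emph{Step 4: the energy estimate.}
Let $h=\hat u-f$. It is bounded and $\cS$-measurable, and $h/f$ is stationary. Evaluate the equation in \eqref{eq:u} at $0$, multiply by $\overline{h(0)}$ and take expectations. By $\cS$-measurability and \eqref{eq:step2},
\begin{multline*}
\E|h(0)|^2+n\,\E\big[\Delta^{\rm sh}(h+f)(0)\,\overline{h(0)}\big]+n\,\E\big[\Lambda u(0)\,\overline{h(0)}\big]\\
=\psi_n(\xi)\,\E\big[W(0)\,\overline{h(0)}\big]+O(n^{-c}).
\end{multline*}
Substitute $\Lambda u=\Lambda h+\Lambda f+\Lambda(u-\hat u)$ and use \eqref{eq:step1b} and \eqref{eq:step3}. The terms with $\Lambda f$ and $W$ cancel up to $O(n^{-c})$, leaving
\[
\E|h(0)|^2+n\,\E\big[\Delta^{\rm sh}(h+f)(0)\,\overline{h(0)}\big]+n\,\E\big[\Lambda h(0)\,\overline{h(0)}\big]=O(n^{-c}).
\]
By \eqref{eq:parts}, the third term is nonnegative. By \eqref{eq:parts}, the inequality $\operatorname{Re}[(a+b)\bar a]\ge-|b|^2/4$ and \eqref{eq:tails}, the real part of the second term is at least
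\[
-\frac n8\sum_{|y|\le\rho}P(y)\,|1-f(y)|^2\ge-CnN^{-2}\rho^{2-\alpha}=-Cn^{-(2-\alpha)\eta}.
\]
Hence $\E|\hat u(0)-1|^2=\E|h(0)|^2\le Cn^{-c}$. Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Until the last paragraph of this section, $n$ tends to infinity along the powers of $2$. Let $\delta_\xi=|u-f|$, a stationary field. As $\deg(0)\in L^2(\mu)$, Proposition \ref{prop:wave} and Cauchy--Schwarz give a constant $c_1>0$ such that
\begin{equation}\label{eq:delta}
\E_{\nu_0}\,\delta_\xi(X_j)\le C_M\,n^{-c_1}\qquad\text{for all }j\ge0,\ |\xi|\le M.
\end{equation}
This bound is summable along the powers of $2$. We shall use repeatedly that if $H_n\ge0$ and $\sum_n\E_{\nu_0}H_n<\infty$, then $H_n\to0$ almost surely and $E^\omega H_n\to0$ for almost every $\omega$.

\subsection{Finite-dimensional distributions}

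\begin{lemma}\label{lem:birk}
Fix $\xi$ and put $v_j=V(X_j)/(n\deg(X_j))$. For each $t\in[0,1]$, we have $\sum_{j<\lfloor nt\rfloor}v_j\to t\sigma\psi(\xi)$ almost surely under $\PP_{\nu_0}$.
\end{lemma}

\begin{proof}
Write $W_n$ for $W$. These fields decrease in $n$ to the stationary field $W_\infty$ given by $W_\infty(0)=\int(1+\cR(\omega)+\cR(\omega'))^{-1}\mu(d\omega')$. For $n\ge n_0$,
\[
\E[W_\infty(0)\mid\cS_n]\le\hat W_n(0)\le\E[W_{n_0}(0)\mid\cS_n].
\]
The $\sigma$-fields $\cS_n$ increase to the full $\sigma$-field, so martingale convergence gives $\hat W_n(0)\to W_\infty(0)$ almost surely. Birkhoff's theorem, applied to $\sup_{n\ge n_0}|\hat W_n-W_\infty|$ with $n_0$ large, now shows that $n^{-1}\sum_{j<n}|\hat W_n-W_\infty|(X_j)\to0$. Since $W_\infty$ vanishes outside $\cC$, we have $\E_{\nu_0}[W_\infty(0)/\deg(0)]=\sigma$. Birkhoff's theorem for $W_\infty/\deg$ and \eqref{eq:psi} complete the proof.
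\end{proof}

\begin{lemma}\label{lem:fdd}
Fix $0\le t_1<\dots<t_p\le1$. For almost every $\omega$, the law of $(X^n(t_i))_{i\le p}$ under $P^\omega$ converges to that of $(\Gamma(t_i))_{i\le p}$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $0\le a<b\le1$, and let $l=\lfloor na\rfloor$, $m=\lfloor nb\rfloor$. By \eqref{eq:u}, $n\Delta u=Vu+(1+V)(f-u)$. Therefore
\[
E^\omega[u(X_{j+1})\mid\cG_j]=u(X_j)-\frac{\Delta u(X_j)}{\deg(X_j)}=(1-v_j)\,u(X_j)+O\big(\delta_\xi(X_j)/n\big).
\]
Since $0\le v_j\le C/n$, the predictable products $\Pi_j=\prod_{i=l}^{j-1}(1-v_i)^{-1}$ are uniformly bounded for $l\le j\le m$. By the last display, $\Pi_ju(X_j)$ is a martingale up to a drift of $O(\delta_\xi(X_j)/n)$ per step. Hence
\[
E^\omega\Big|E^\omega[\Pi_mf(X_m)\mid\cG_l]-f(X_l)\Big|\le C\,E^\omega\Big[\delta_\xi(X_l)+\delta_\xi(X_m)+\frac1n\sum_{j<n}\delta_\xi(X_j)\Big].
\]
By \eqref{eq:delta}, the right side tends to $0$ for almost every $\omega$. By Lemma \ref{lem:birk}, $\Pi_m\to e^{(b-a)\sigma\psi(\xi)}$ boundedly and almost surely. Thus, for almost every $\omega$,
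\[
E^\omega\Big|E^\omega\big[e^{i\xi\cdot(X^n(b)-X^n(a))}\bigm|\cG_l\big]-e^{-(b-a)\sigma\psi(\xi)}\Big|\to0.
\]
Apply this to the increments between the times $0,t_1,\dots,t_p$, starting from the last. At each fixed $(\xi_1,\dots,\xi_p)$, their joint quenched characteristic function converges almost surely to that of the increments of $\Gamma$. By Fubini's theorem, for almost every $\omega$ this holds at Lebesgue-almost every $(\xi_1,\dots,\xi_p)$. That is enough for weak convergence, as one sees by convolving with a Gaussian.
\end{proof}

\subsection{Tightness of the norms}

\begin{lemma}\label{lem:tight}
For almost every $\omega$ and every $p\in[1,\infty)$, the real random variables $\|X^n\|_p$ are tight under $P^\omega$.
\end{lemma}

\begin{proof}
It suffices to treat one integer $p$. Fix an integer $K\ge1$, and let $U$, $F$ and $\delta$ be the averages of $\operatorname{Re}u$, $f$ and $\delta_\xi$ over $\xi\in[-1/K,1/K]^d$. By \eqref{eq:psi} and \eqref{eq:u}, with $C$ independent of $K$,
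\[
|U-F|\le\delta,\qquad |U|\le1+CK^{-\alpha},\qquad n|\Delta U|\le CK^{-\alpha}+\delta .
\]
Moreover $F(x)=\prod_i\frac{\sin(x_i/(KN))}{x_i/(KN)}$, so $F(0)=1$ and $F(x)\le1/2$ when $|x|_\infty\ge2KN$. Define
\[
T=\inf\big\{j:\ |X_j|_\infty\ge2KN\text{ and }\delta(X_j)\le1/4\big\},\qquad A_n=\frac1n\sum_{j<n}\delta(X_j).
\]
Then $U(X_T)\le3/4$ on $\{T<\infty\}$. Optional stopping gives
\[
1-\delta(0)-CK^{-\alpha}-E^\omega A_n\le E^\omega U(X_{T\wedge n})\le1+CK^{-\alpha}-\tfrac14P^\omega(T\le n).
\]
By \eqref{eq:delta}, we conclude that $\limsup_nP^\omega(T\le n)\le CK^{-\alpha}$ for almost every $\omega$.

On $\{T>n\}$, each $j<n$ satisfies $|X_j|_\infty<2KN$ or $4\delta(X_j)>1$. So on this event
\[
\|X^n\|_p^p\le(2K\sqrt d)^p+4A_n\max_{j\le n}|X_j/N|^p.
\]
By \eqref{eq:delta}, $n^{c_1/2}A_n\to0$ almost surely. By Lemma \ref{lem:max} with $r=Nn^{c_1/(2p)}$ and Borel--Cantelli, the maximum is almost surely at most $n^{c_1/2}$ for large $n$. The last term therefore tends to $0$, and
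\[
\limsup_nP^\omega\big(\|X^n\|_p>3K\sqrt d\big)\le CK^{-\alpha}.
\]
This holds for all integers $K\geq1$ outside one null set, which proves the lemma.
\end{proof}

\subsection{The final step}
For a path $\varphi$ let $\pi_m\varphi(t)=\varphi(\lfloor mt\rfloor/m)$, and put $B^{n,m}=X^n-\pi_mX^n$. By Lemma \ref{lem:fdd} and Fubini's theorem, almost every $\omega$ satisfies the conclusion of Lemma \ref{lem:tight} and has the following two properties for all $m$, as $n\to\infty$.
\begin{itemize}
\item[(a)] $\pi_mX^n$ converges in law to $\pi_m\Gamma$ in every $L^p[0,1]$.
\item[(b)] For almost every $t$, $B^{n,m}(t)$ converges in law to $\Gamma(t-\lfloor mt\rfloor/m)$.
\end{itemize}
Fix such an $\omega$, and let $q\in[1,\infty)$ and $\varepsilon>0$. By Cauchy--Schwarz,
\[
\|B^{n,m}\|_q^q\le\varepsilon^q+\operatorname{Leb}\{t:|B^{n,m}(t)|\ge\varepsilon\}^{1/2}\,\|B^{n,m}\|_{2q}^q .
\]
By (b),
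\[
\limsup_nE^\omega\operatorname{Leb}\{t:|B^{n,m}(t)|\ge\varepsilon\}\le\sup_{t\le1/m}\mathrm{Prob}(|\Gamma(t)|\ge\varepsilon),
\]
which tends to $0$ as $m\to\infty$. By Lemma \ref{lem:tight}, (a) and the bound $\|\pi_m\Gamma\|_{2q}\le\sup_{t\le1}|\Gamma(t)|$,
\[
\lim_{K\to\infty}\sup_m\limsup_nP^\omega(\|B^{n,m}\|_{2q}\ge K)=0.
\]
Hence $\lim_m\limsup_nP^\omega(\|X^n-\pi_mX^n\|_q>2\varepsilon)=0$. Also $\pi_m\Gamma\to\Gamma$ in $L^q$ almost surely, since $\Gamma$ is c\`adl\`ag. Together with (a), these two facts imply \cite[Theorem 3.2]{Bil} that $X^n$ converges in law to $\Gamma$ in $L^q[0,1]$ along the powers of $2$.

Finally, for arbitrary $n$ let $n'$ be the power of $2$ in $[n,2n)$. Then $X^n=\Theta_{n/n'}X^{n'}$, where $\Theta_\lambda\varphi(t)=\lambda^{-1/\alpha}\varphi(\lambda t)$. The map $(\lambda,\varphi)\mapsto\Theta_\lambda\varphi$ is continuous from $[\frac12,1]\times L^q$ to $L^q$. So along any subsequence on which $n/n'\to\lambda$, the process $X^n$ converges in law to $\Theta_\lambda\Gamma$. This has the law of $\Gamma$ by self-similarity. Every subsequence has a further subsequence of this kind, so Theorem \ref{thm:main} follows. \qed

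\section{Proof of Proposition \ref{prop:overlap}}\label{sec:overlap}

This section uses only \eqref{eq:parts} and the material of Section \ref{sec:green} up to Lemma \ref{lem:avg}. Let $I(z)=\sum_xg_x(z)^2$. By \eqref{eq:g}, this is a stationary field with $0\le I\le n$. We must bound $\E I(0)$.

\medskip
\emph{Step 1: closed edges also carry energy, on average.}
Let $e=\{x,y\}$ have $0<p_e<1$. Lemma \ref{lem:edge}(i), (iii) and \eqref{eq:g} give
\[
|\nabla_eg_0^+|=\kappa_0^+\,w^-(x,y)\,|\nabla_eG_0^-|\ge\kappa_x^-\kappa_y^-\,|\nabla_eg_0^-|.
\]
So $\kappa_x\kappa_y|\nabla_eg_0|\le|\nabla_eg_0^+|$ when $e$ is closed, and this is trivially true when $e$ is open. Summing over all such edges and using \eqref{eq:pm} and \eqref{eq:g}, we get
\begin{equation}\label{eq:energy}
\sum_{e=\{x,y\}}p_e\,\E\big[\kappa_x^2\kappa_y^2(g_0(x)-g_0(y))^2\big]\le\E\sum_e\omega_e(\nabla_eg_0)^2\le1.
\end{equation}

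\emph{Step 2: a weighted bound.}
Let $r=n^{2/s}$ and $A=\{y\in\Z^d:r\le|y|\le2r\}$. For large $n$ we have $|A|\ge cr^d$ and $cn^{-2}\le P(y)<1$ on $A$. Put
\[
L(x)=|A|^{-1}\sum_{y\in A}\kappa_{x+y}^2,\qquad \ell=\E L(0)=\E\kappa_0^2 .
\]
By \eqref{eq:kappa}, $\ell\ge c$. In \eqref{eq:energy} keep only the pairs with $y-x\in A$, and use
\[
(g_0(x)-g_0(y))^2\ge g_0(x)^2-2g_0(x)g_0(y),\qquad \sum_{x,y}g_0(x)g_0(y)\le n^2.
\]
This gives $|A|\,\E\sum_x\kappa_x^2g_0(x)^2L(x)\le Cn^2$. By Lemma \ref{lem:avg} and Chebyshev's inequality, $\mu(L(0)<\ell/2)\le Cn/|A|$. So by mass transport
\[
\E\sum_xG(0,x)\one_{\{L(x)<\ell/2\}}=n\,\mu(L(0)<\ell/2)\le Cn^2/|A|.
\]
Now $\kappa_0^2I(0)=\sum_x\kappa_x^2g_0(x)^2$, and each term is at most $G(0,x)$. Splitting this sum according to whether $L(x)\ge\ell/2$, we obtain
\begin{equation}\label{eq:weighted}
\E[\kappa_0^2I(0)]\le Cn^2r^{-d}=Cn^{1-3\gamma}.
\end{equation}

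\emph{Step 3: removing the weight.}
We have $(n^{-1}+\Delta)g_x=\kappa_x\one_x$, and $\Delta(g_x^2)\le2g_x\Delta g_x$ by convexity. Hence $(2n^{-1}+\Delta)g_x^2\le2\kappa_x\one_x$. Summing over $x$ gives
\[
2n^{-1}I(0)+\Delta I(0)\le2\kappa_0.
\]
Multiply by $I(0)$ and take expectations. By \eqref{eq:parts}, $\E[I(0)\Delta I(0)]\ge0$, and so
\[
(\E I(0))^2\le\E[I(0)^2]\le n\,\E[\kappa_0I(0)]\le n\,\E[\kappa_0^2I(0)]^{1/2}\,(\E I(0))^{1/2}.
\]
Thus $(\E I(0))^3\le n^2\,\E[\kappa_0^2I(0)]\le Cn^{3-3\gamma}$ by \eqref{eq:weighted}. \qed

\end{document}
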